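# A Sard theorem for p-harmonic functions and a short proof of the mass–p-capacity inequalities in half-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp mass–$p$-capacity inequalities of Xia, Yin and Zhou for asymptotically flat half-spaces, including the equality cases. The main new observation is that Sard's theorem holds for $p$-harmonic functions in dimension three when $1<p<3$. This removes the elliptic regularization on which earlier proofs rest. A Gauss map argument then detects the mass from the leading term of the potential alone. Both inequalities follow from the monotonicity of one quotient.

## 1. The theorem and what is new

### Setting

Let $(M,g)$ be a smooth, connected, complete Riemannian 3-manifold with boundary $P\cup\Sigma$. Here $\Sigma$ is a compact surface meeting $P$ orthogonally along $\Gamma=\partial\Sigma$. Outside a compact set, $M$ is the complement of a half-ball in $\mathbb R^3_+=\{x_3\ge0\}$, and
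$$g=\delta+\sigma,\qquad |\sigma|+r|\partial\sigma|+r^2|\partial^2\sigma|=O(r^{-\tau}),\qquad r=|x|,\quad \tau>\tfrac12 .$$

In the notation of [XYZ26], $M=\overline{M'}$ and $P=\hat\partial M'$. As there, $\Sigma$ is attached to the noncompact boundary: it meets the unbounded component of $P$. (The proof of Lemma 2.4 in [XYZ26] uses the stronger convention that $P$ is connected.)

Let $R$ be the scalar curvature and $n$ the outward unit normal of $\partial M$. On $P$ put $\mathrm{II}(X,X)=\langle\nabla_Xn,X\rangle$ and $H_P=\operatorname{tr}\mathrm{II}$. As usual, $R$ and $H_P$ are assumed integrable, so that the mass of Almaraz, Barbosa and de Lima [ABL] is defined:
$$16\pi\mathfrak m=\lim_{L\to\infty}\Big\{\int_{\{r=L\}}(\partial_j\sigma_{ij}-\partial_i\sigma_{jj})\frac{x_i}{r}+\int_{\{r=L,\ x_3=0\}}\sigma_{i3}\frac{x_i}{r}\Big\}.\tag{1}$$

Fix $1<p<3$ and let $u$ be the $p$-capacitary potential, that is, the weak solution of
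$$\Delta_pu=0,\qquad u|_\Sigma=0,\qquad \partial_nu|_P=0,\qquad u\to1\ \text{at infinity}.$$
Define $a$ and $\mathfrak c$ by
$$a=\frac{3-p}{p-1},\qquad \mathrm{Cap}_p=\int_M|\nabla u|^p=2\pi\mathfrak c^{\,p-1}.$$
The mean curvature $H$ of $\Sigma$ is taken with respect to the normal pointing into $M$.

For $0<|k|<1$ put
$$I_a(k)=\int_0^{|k|}t^{a-1}(1+\operatorname{sgn}(k)t)^{-2a}dt,\qquad m=\operatorname{sgn}(k)\,(I_a(k)\mathfrak c)^{1/a},\qquad r_0=\frac mk,$$
$$\rho_0=(1+k)^2r_0,\qquad N=\frac{1-k}{1+k},\qquad \eta_0=\frac{N\rho_0^a}{\mathfrak c},\qquad b=\frac{1-a\eta_0}{m}.$$
For $k=0$ use the limiting values $m=0$, $r_0=(\mathfrak c/a)^{1/a}$ and $b=2/((a+1)r_0)$.

**Theorem 1** ([XYZ26, Theorem 1.1]). *Suppose that $M$ is simply connected, $\Sigma$ is connected, $R\ge0$ and $H_P\ge0$. For $k\in(-1,1)$ let*
$$\mathcal E=2\pi-\frac{\eta_0^2}{N^2}\int_\Sigma|\nabla u|^2 .$$
*Then*
$$\mathcal E\ \ge\ \frac{b\rho_0}{2\eta_0}\Big\{2\pi N^2-\int_\Sigma\Big(\frac H2\Big)^2+\int_\Sigma\Big(\frac H2-\eta_0|\nabla u|\Big)^2\Big\},\tag{A}$$
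$$\mathcal E\ \le\ 4\pi ab\,(\mathfrak m-m).\tag{B}$$
*Equality holds in either inequality if and only if $(M,g)$ is isometric to the Schwarzschild half-space exterior*
$$\big(\{x\in\mathbb R^3_+:|x|\ge r_0\},\ g_m=(1+m/|x|)^4\delta\big),$$
*which is Euclidean when $k=0$.*

### Previous proofs

Theorem 1 is the half-space version of the theorem of Xia, Yin and Zhou for compact boundary [XYZ24]. It belongs to a line of work that includes Bray–Miao [BM], Miao [Mi], Agostiniani–Mantegazza–Mazzieri–Oronzio [AMMO], Hirsch–Miao–Tam [HMT] and Mazurowski–Yao [MY].

The only proof of Theorem 1 that I know is the one in [XYZ26]. It has four main ingredients.

1. Solutions of a regularized equation, with an almost-monotonicity formula for them and a convergence argument, taken from [AMMO, XYZ24].
2. An expansion of $u$ at infinity with two derivatives and a power rate.
3. An expansion of the Willmore integrand from [AMMO], together with a free boundary Willmore inequality.
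4. The explicit solution and sign analysis of a system of three ODEs, from [XYZ24].

For rigidity it refers to [XYZ24]. A reduction by doubling, in the manner of [EK], would require smoothing the doubled metric and would still rest on the whole proof in [XYZ24].

Regularization is used in [AMMO, CCLT, HMT, MY, XYZ24, XYZ26] because $u$ is only $C^{1,\alpha}$, so the classical Sard theorem does not apply. Benatti, Pluda and Pozzetta [BPP, §2.1] note that the nonsmooth levels could a priori form a set of positive measure. They prove a substitute Gauss–Bonnet theorem by regularization and varifold convergence, and this is still the method in the recent paper [BF].

### What is new

The first ingredient becomes unnecessary because of the following result, which is new to my knowledge.

**Theorem 2.** *Let $1<p<3$, and let $v$ be $p$-harmonic on a smooth Riemannian 3-manifold, with zero Neumann data on the boundary if there is one. Then the set of critical values of $v$ has Lebesgue measure zero.*

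The second and third ingredients are replaced by a Gauss map computation. It needs only the leading term of $u$ in $C^1$, with no rate. The fourth is replaced by a Wronskian. We use no earlier monotonicity formula, positive mass theorem or Willmore inequality. Apart from textbook material, the only input is the classical local regularity theory stated in §2.

Several ideas are borrowed.

- Combining the Bochner, Gauss and Gauss–Bonnet formulas on level sets follows Stern [St]. The function $\int|\nabla u|^2$ on level sets was studied in this way in [MW, CCLT].
- The cutoff near critical points is as in [AMO].
- In Euclidean space, the interior case of Lemma 3 is contained in a theorem of Sarsa [Sa].
- Summing oscillations over a cover of the critical set is the usual route to Sobolev versions of Sard's theorem; see [BKK].
- The blow-down in Lemma 6 follows [KV]; compare [BFM].
- Expressing mass through an orthonormal frame is classical; see [Ne]. Absorbing errors at infinity into square terms goes back to [HI].

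## 2. Standard facts

Let $v$ be weakly $p$-harmonic for a metric with Lipschitz coefficients on the unit ball $B_1\subset\mathbb R^3$. The following hold, with $C$ and $\alpha>0$ depending only on $p$ and on the ellipticity and Lipschitz bounds.

- **(R1)** If $v\ge0$, then $\sup_{B_{1/2}}v\le C\inf_{B_{1/2}}v$ [Se].
- **(R2)** $\|dv\|_{C^\alpha(B_{1/2})}\le C\inf_{c\in\mathbb R}\|v-c\|_{L^p(B_1)}\le C\|dv\|_{L^p(B_1)}$. This combines local boundedness [Se] with the $C^{1,\alpha}$ estimate [Di, To]. The estimate is linear because the equation is invariant under $v\mapsto\lambda v+c$.
- **(R3)** A bounded solution is $C^1$ up to any smooth boundary portion on which it is constant [Li].

These facts also apply at Neumann boundary points. Choose coordinates in which $P=\{x_3=0\}$ and $\partial_3\perp P$ along $P$. The reflected metric is then Lipschitz, and the even extension of $v$ is $p$-harmonic. At a point of $\Gamma$, orthogonality lets us take $\partial_3$ tangent to $\Sigma$, so that $\Sigma$ reflects to a coordinate plane.

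From now on,
$$v=1-u,\qquad w=|\nabla v|.$$
By the facts above and the maximum principle, $v\in C^1(M)$ and $0<v<1$ off $\Sigma$. By Schauder theory, $v$ is smooth, up to the boundary, on
$$M^*=\{w>0\}\setminus\Gamma .$$

Let $\varphi$ be a compactly supported Lipschitz function with $\varphi=1$ on $\Sigma$. By the weak equation, the *flux* $\int w^{p-2}\langle\nabla v,\nabla\varphi\rangle$ does not depend on $\varphi$. For $0<s<t\le1$, the choice $\varphi=\min\{1,(v-s)_+/(t-s)\}$ shows that the flux equals $(t-s)^{-1}\int_{\{s<v<t\}}w^p$. Letting $s\to0$, we find that the flux is $\mathrm{Cap}_p$ and that
$$\int_{\{v<t\}}w^p=t\,\mathrm{Cap}_p .\tag{2}$$

## 3. The Sard theorem

On $M^*$ let $\nu=-\nabla v/w$. Let $h$ and $H=\operatorname{div}\nu$ be the second fundamental form and mean curvature of the level sets. Write $\mathring h$ for the trace-free part of $h$ and $\nabla^\top$ for the tangential gradient.

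Since $a+1=2/(p-1)$, the equation $\operatorname{div}(w^{p-1}\nu)=0$ gives
$$\partial_\nu w=-\tfrac{a+1}2Hw,\qquad \Delta v=\tfrac{a-1}2Hw,\qquad \operatorname{div}(w^2\nu)=-aHw^2.\tag{3}$$
Define
$$Z=\nabla w+(\Delta v)\nu=\nabla^\top w-Hw\,\nu .$$
We have $|\nabla^2v|^2-|\nabla w|^2=w^2|h|^2+|\nabla^\top w|^2$, so Bochner's formula reads
$$\Delta w+\partial_\nu\Delta v=w\big(|\nabla^\top\log w|^2+|h|^2+\mathrm{Ric}(\nu,\nu)\big).$$
Adding $H\Delta v$ to both sides gives
$$\operatorname{div}Z=w\Big(|\nabla^\top\log w|^2+|\mathring h|^2+\frac a2H^2+\mathrm{Ric}(\nu,\nu)\Big).\tag{4}$$
Put $c_p=(p-1)(3-p)/2>0$. Substituting $Hw=-(p-1)\partial_\nu w$, we get
$$|Z|\le2|\nabla w|,\qquad\langle Z,\nabla w\rangle\ge0,\qquad \operatorname{div}Z\ge c_p\frac{|\nabla w|^2}{w}-|\mathrm{Ric}|\,w.\tag{5}$$
On the boundary,
$$\langle Z,n\rangle=Hw\ \text{ on }\Sigma,\qquad \langle Z,n\rangle=\partial_nw=-w\,\mathrm{II}(\nu,\nu)\ \text{ on }P.\tag{6}$$
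The last equality follows by differentiating $\langle\nabla v,n\rangle=0$ along $\nabla v$.

We use two cutoffs:
$$\theta_\varepsilon=\theta(w/\varepsilon),\qquad \zeta_\delta=\min\{1,(\operatorname{dist}(\cdot,\Gamma)/\delta-1)_+\}.$$
Here $\theta$ is smooth and nondecreasing, with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$. By (5),
$$\operatorname{div}(\theta_\varepsilon Z)\ge\theta_\varepsilon\operatorname{div}Z.\tag{7}$$
Since $\Gamma$ has codimension two, $\int|\nabla\zeta_\delta|^2$ stays bounded as $\delta\to0$.

**Lemma 3.** *The function $f=\sqrt w$ belongs to $W^{1,2}$ on bounded subsets of $M$, and $\nabla f=0$ almost everywhere on $\{w=0\}$.*

*Proof.* Let $\psi$ be smooth with compact support in $M$, not necessarily vanishing on $\partial M$, and put $\zeta=\psi\zeta_\delta$. Apply the divergence theorem to $\zeta^2\theta_\varepsilon Z$, which has compact support in $M^*$. Using (5)–(7) and
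$$2|\zeta||\nabla\zeta||Z|\le\frac{c_p}2\zeta^2\frac{|\nabla w|^2}w+Cw|\nabla\zeta|^2,$$
we obtain
$$\int_M\theta_\varepsilon\zeta^2\frac{|\nabla w|^2}{w}\le C\int_M(\zeta^2+|\nabla\zeta|^2)w+C\int_{\partial M}\zeta^2w .$$
The right side is bounded independently of $\varepsilon$ and $\delta$. Hence $\int_{M^*}\psi^2|\nabla f|^2<\infty$.

The functions $(f-\varepsilon)_+$ are locally Lipschitz off $\Gamma$ and converge uniformly to $f$. By the bound just proved, their gradients converge in $L^2$ on bounded sets to $\mathbf 1_{M^*}\nabla f$. ∎

**Proof of Theorem 2.** The proof of Lemma 3 is local, so it applies to any $v$ as in Theorem 2. Work in a relatively compact coordinate ball, after reflection if necessary. We claim that for every critical point $x$ and all small $r$,
$$\operatorname*{osc}_{B_{r/2}(x)}v\le C\int_{B_r(x)}|df|^2 ,\tag{8}$$
with $C$ independent of $x$ and $r$.

Write $B_r=B_r(x)$, let $\bar f$ be the mean of $f$ on $B_r$, and set
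$$\Lambda=\Big(\frac1{|B_r|}\int_{B_r}f^6\Big)^{1/6},\qquad \Theta=\Big(\frac1{|B_r|}\int_{B_r}|f-\bar f|^6\Big)^{1/6}.$$
Since $f^6=w^3$ and $p<3$, the $L^p$ mean of $w$ on $B_r$ is at most $\Lambda^2$. Since $dv(x)=0$, the rescaled estimate (R2) gives
$$f(y)^2=w(y)\le C\Big(\frac{|y-x|}r\Big)^\alpha\Lambda^2\qquad\text{for }y\in B_{r/2}.\tag{9}$$
Thus $f\le\Lambda/2$ on $B_{\lambda r}$, for a fixed $\lambda\in(0,\frac12)$. The triangle inequality in $L^6$, first on $B_r$ and then on $B_{\lambda r}$, gives
$$\Lambda\le\Theta+\bar f\le\Theta+\lambda^{-1/2}\Theta+\Lambda/2 .$$
So $\Lambda\le C\Theta$. In dimension three, the Sobolev–Poincaré inequality says that $r\Theta^2\le C\int_{B_r}|df|^2$. By (9), the oscillation of $v$ on $B_{r/2}$ is at most $Cr\Lambda^2$. This proves (8).

Now let $K$ be a compact set of critical points in the chart, and let $\{x_i\}$ be a maximal $r/2$-separated subset of $K$. The balls $B_{r/2}(x_i)$ cover $K$, and the balls $B_r(x_i)$ have bounded overlap. By (8) and Lemma 3,
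$$|v(K)|\le C\int_{\{\operatorname{dist}(\cdot,K)<r\}}|df|^2\ \xrightarrow[r\to0]{}\ C\int_K|df|^2=0 .$$
Countably many such sets $K$ cover the critical set. ∎

## 4. The differential inequality

Assume from now on the hypotheses of Theorem 1. Put $\Sigma_s=\{v=s\}$, so that $\Sigma_1=\Sigma$. Let $\mathcal R\subset(0,1)$ be the open set of regular values of $v$. It has full measure, by Theorem 2 applied on $M\setminus\Sigma$. For $s\in\mathcal R$, the level $\Sigma_s$ is a smooth compact surface orthogonal to $P$.

**Lemma 4.** *For $s\in\mathcal R$, the surface $\Sigma_s$ is connected and has nonempty boundary. Hence $\chi(\Sigma_s)\le1$.*

*Proof.* No component $\Omega$ of $\{v\ne s\}$ can be both bounded and disjoint from $\Sigma$. Otherwise, testing the equation with $(v-s)\mathbf 1_\Omega$ would give $v\equiv s$ on $\Omega$. Since $\Sigma$ is connected and $M$ has one end, both $\{v>s\}$ and $\{v<s\}$ are therefore connected. As $H_1(M)=0$, the Mayer–Vietoris sequence shows that $\Sigma_s$ is connected. Finally, $v$ takes every value in $(0,1)$ on the unbounded component of $P$. ∎

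For $s\in\mathcal R\cup\{1\}$ define
$$W(s)=\frac1{2\pi}\int_{\Sigma_s}w^2,\qquad U(s)=\frac1{2\pi}\int_{\Sigma_s}Hw,\qquad Q(s)=\frac1{8\pi}\int_{\Sigma_s}H^2 .$$
For any number $\eta$, expanding a square gives
$$Q=\eta U-\eta^2W+S_\eta,\qquad\text{where}\quad S_\eta=\frac1{2\pi}\int_{\Sigma_s}\Big(\frac H2-\eta w\Big)^2 .\tag{10}$$
For $s\in\mathcal R$ define also
$$G(s)=\frac1{2\pi}\int_{\Sigma_s}\Big(|\nabla^\top\log w|^2+\frac12|\mathring h|^2+\frac12R\Big)+\frac1{2\pi}\int_{\partial\Sigma_s}H_P\ \ge0 .$$
The functions $W,U,Q,G$ are smooth on $\mathcal R$.

**Proposition 5.** *For $s<t$ in $\mathcal R\cup\{1\}$,*
$$W(t)-W(s)=a\int_s^tU,\qquad U(t)-U(s)\ge\int_s^t\big((2a+1)Q-1+G\big).$$

*Proof.* Let $\Omega=\{s\le v\le t\}$. By Lemma 3, $\nabla w$ and $Z$ belong to $L^2(\Omega\cap M^*)$.

Apply the divergence theorem on $\Omega$ to $\zeta_\delta\theta_\varepsilon w^2\nu$. The terms containing derivatives of the cutoffs tend to zero, because $w^2|\nabla\theta_\varepsilon|\le C\varepsilon|\nabla w|$ and $\int|\nabla\zeta_\delta|\le C\delta$. The first assertion then follows from (3) and the coarea formula.

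Next apply the divergence theorem to $\zeta_\delta\theta_\varepsilon Z$. The term containing $\nabla\theta_\varepsilon$ has a favourable sign by (7). By Cauchy–Schwarz, $\int|Z||\nabla\zeta_\delta|\to0$, since $\nabla\zeta_\delta$ is bounded in $L^2$ and its support shrinks to $\Gamma$. As $\operatorname{div}Z$ is bounded below, Fatou's lemma and (6) give
$$2\pi\big(U(t)-U(s)\big)\ge\int_{\Omega\cap M^*}\operatorname{div}Z+\int_{\Omega\cap P\cap M^*}w\,\mathrm{II}(\nu,\nu).$$
By the coarea formula and Theorem 2, the right side is the integral over $\xi\in\mathcal R\cap(s,t)$ of
$$\int_{\Sigma_\xi}\frac{\operatorname{div}Z}{w}+\int_{\partial\Sigma_\xi}\mathrm{II}(\nu,\nu).\tag{11}$$

Let $K$ be the Gauss curvature of $\Sigma_\xi$ and $\kappa$ the geodesic curvature of its boundary. The Gauss equation and orthogonality to $P$ give
$$\mathrm{Ric}(\nu,\nu)=\tfrac12R-K+\tfrac14H^2-\tfrac12|\mathring h|^2,\qquad \mathrm{II}(\nu,\nu)=H_P-\kappa .$$
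By (4) and Gauss–Bonnet, (11) equals $2\pi\big((2a+1)Q+G-\chi(\Sigma_\xi)\big)$. Now apply Lemma 4. ∎

In particular, $U(s)+s$ is nondecreasing. Extend $U$ to the critical values in $(0,1)$ by right continuity, and extend $W$ by continuity. Then $W$ is locally Lipschitz on $(0,1]$, and $aU$ is a representative of $W'$ with locally bounded variation. We always use this representative, including at $s=1$. Proposition 5 becomes
$$W'=aU,\qquad W''\ge a\big((2a+1)Q-1+G\big),\tag{12}$$
where the inequality is between Stieltjes measures on $(0,1]$. On $\mathcal R$ it holds pointwise.

## 5. Infinity and the mass

**Lemma 6.** *As $L\to\infty$, the functions $v_L(x)=L^av(Lx)$ converge to $\frac{\mathfrak c}a|x|^{-a}$ in $C^1_{\rm loc}(\mathbb R^3_+\setminus\{0\})$.*

*Proof.* Let $t=\min_{\{r=L\}}v$. The function $\varphi=\min\{v,t\}$ equals $t$ on $\{r=L\}$ and tends to zero at infinity. Along each ray, Hölder's inequality gives
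$$t^p\le CL^{-a(p-1)}\int_L^\infty|\partial_r\varphi|^pr^2\,dr .$$
Integrating over the rays and using (2), we get $t\le CL^{-a}$. By (R1), $v\le Cr^{-a}$.

The metrics $g_{ij}(Lx)$ converge to $\delta$ in $C^2_{\rm loc}$. By (R2), every sequence $L\to\infty$ therefore has a subsequence along which $v_L$ converges in $C^1_{\rm loc}$. The limit $v_\infty$ extends evenly to a $p$-harmonic function on $\mathbb R^3\setminus\{0\}$. Its flux in the half-space is $\mathrm{Cap}_p$, since the rescaling preserves flux.

Let $\ell$ be either the upper or the lower limit of $r^av$ at infinity. Choose points $x_j\to\infty$ realizing $\ell$, and take $L=|x_j|$. Then $v_\infty-\ell r^{-a}$ has one sign and vanishes somewhere. We claim it vanishes identically. If $\ell=0$, this follows from (R1). If $\ell>0$, the two gradients agree and are nonzero at each contact point. Near such a point the difference solves a linear uniformly elliptic equation, so the contact set is open by the strong maximum principle. This proves the claim.

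Comparing fluxes gives $2\pi(a\ell)^{p-1}=\mathrm{Cap}_p$, so $\ell=\mathfrak c/a$. Thus $r^av\to\mathfrak c/a$, which identifies every subsequential limit. ∎

From now on put
$$L=L(s)=\Big(\frac{\mathfrak c}{as}\Big)^{1/a}.$$
By Lemma 6, all small $s$ are regular values, and $L^{-1}\Sigma_s$ is a radial graph converging in $C^1$ to the unit hemisphere as $s\to0$. Moreover,
$$w=(1+o(1))\frac{as}L\ \text{ on }\Sigma_s,\qquad W=(1+o(1))a^2s^2 .\tag{13}$$

**Lemma 7.** *There is a vector field $Y=O(r^{-1-\tau})$ on the end such that, as $s\to0$,*
$$\int_{\Sigma_s}\langle Y,\nu\rangle\to8\pi\mathfrak m,\qquad Q-1\ge-\frac1{4\pi}\int_{\Sigma_s}H\langle Y,\nu\rangle-O(L^{-2\tau}).$$

*Proof.* Apply Gram–Schmidt to $\partial_1,\partial_2,\partial_3$. This gives an orthonormal frame $e_1,e_2,e_3$ with $e_3=-n$ on $P$. Set
$$Y=-\sum_i(\operatorname{div}e_i)\,e_i .$$

*The flux.* Let $\omega$ be the antisymmetric matrix with $\omega_{ij}=\sigma_{ij}$ for $i>j$. Up to terms of second order in $\sigma$, we have $e_i=\partial_i-\frac12(\sigma_{ij}+\omega_{ij})\partial_j$. Therefore
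$$Y=\tfrac12V+O(r^{-1-2\tau}),\qquad V_i=\partial_j\sigma_{ij}-\partial_i\sigma_{jj}+\partial_j\omega_{ij}.$$
By Stokes' theorem, the Euclidean flux of $\partial_j\omega_{ij}$ through a coordinate hemisphere is the second integral in (1). So the flux of $V$ through large hemispheres tends to $16\pi\mathfrak m$.

The function $\partial_iV_i=R+O(r^{-2-2\tau})$ is integrable on the end, and $V_3=2H_P+O(r^{-1-2\tau})$ is integrable on its boundary plane. By the divergence theorem, the flux of $V$ through $\Sigma_s$ has the same limit. Since $|\Sigma_s|=O(L^2)$ and $2\tau>1$, the first assertion follows.

*The Gauss map.* Put $\nu_i=\langle\nu,e_i\rangle$ and $\mathcal N=(\nu_1,\nu_2,\nu_3):\Sigma_s\to\mathbb S^2$. The frame identifies $d\mathcal N$ with the endomorphism
$$A(X)=\sum_iX(\nu_i)e_i=\nabla_X\nu-\sum_i\nu_i\nabla_Xe_i$$
of $T\Sigma_s$. Its trace is $H+\langle Y,\nu\rangle$, because $\sum\nu_i\nu_j\langle\nabla_\nu e_i,e_j\rangle=0$. Its antisymmetric part is $O(L^{-1-\tau})$, because $h$ is symmetric. Hence, in an orthonormal basis,
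$$\det A\le\tfrac14(\operatorname{tr}A)^2+\tfrac14(A_{12}-A_{21})^2=\tfrac14H^2+\tfrac12H\langle Y,\nu\rangle+O(L^{-2-2\tau}).\tag{14}$$

The map $\mathcal N$ is uniformly close to $x/|x|$, which maps $\Sigma_s$ diffeomorphically onto the upper hemisphere. Both maps send $\partial\Sigma_s$ into the equator, and so does the normalized linear homotopy between them. Stokes' theorem gives $\int_{\Sigma_s}\det A=2\pi$. Integrating (14) proves the second assertion. ∎

**Proposition 8.** *As $s\to0$,*
$$W\ge a^2s^2\Big(1-\frac{4a\,\mathfrak m+o(1)}{(a+1)L}\Big).$$

*Proof.* Take $\eta=1/(as)$ in (10) and write $S=S_\eta$. Then $Q=a^{-2}(W/s)'+S$. Substituting this into the part $2aQ$ of the term $(2a+1)Q$ in (12) gives
$$s\,(W/s)''=W''-2(W/s)'\ge a\,(Q-1+G+2aS).\tag{15}$$

Let $\bar w$ be the mean of $w$ on $\Sigma_s$, and put $H_0=2\bar w/(as)=(2+o(1))/L$. The surfaces $L^{-1}\Sigma_s$ satisfy a uniform Poincaré inequality. With (13), this gives
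$$\int_{\Sigma_s}(H-H_0)^2\le CS+\frac{CL^2}{s^2}\int_{\Sigma_s}|\nabla^\top w|^2\le C(G+2aS).$$
Since $\|Y\|_{L^2(\Sigma_s)}=O(L^{-\tau})$, Young's inequality gives
$$\frac1{4\pi}\int_{\Sigma_s}(H-H_0)\langle Y,\nu\rangle\le G+2aS+O(L^{-2\tau}).$$
Combining this with Lemma 7, (15) and $2\tau>1$, we obtain
$$s\,(W/s)''\ge-\frac{4a\,\mathfrak m+o(1)}{L}.$$

Fix $m'>\mathfrak m$. Since $s\,(s/L)''=(a+1)/(a^2L)$, the function
$$\frac Ws-a^2s+\frac{4a^3m'}{a+1}\,\frac sL$$
is convex near $0$. It is $o(s)$ by (13), so it is nonnegative near $0$. As $m'>\mathfrak m$ was arbitrary, the proposition follows. ∎

## 6. Proof of Theorem 1

### The model

On the Schwarzschild exterior $\{r\ge r_0\}$, use as a coordinate the radial $p$-harmonic function
$$s=\int_r^\infty\mathfrak c\,t^{-a-1}(1+m/t)^{-2a}\,dt .$$
The definitions of $m$ and $r_0$ say exactly that $s=1$ at $r=r_0$. Regard
$$\rho=r(1+m/r)^2,\qquad z=\frac{\mathfrak c}a\rho^{-a},\qquad \eta=\frac{z'}{az},\qquad y=\mathfrak c\rho^{-a-1}$$
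as functions of $s\in(0,1]$, with primes denoting $d/ds$. Direct differentiation gives
$$z'=\frac{r-m}{r+m},\qquad z'^2=1-\frac{4m}\rho,\qquad z''=-\frac{2m}{a\rho z},\qquad g_m=\frac{ds^2}{y^2}+\rho^2g_{\mathbb S^2_+}.\tag{16}$$

Define
$$j(s)=\int_0^s\frac{2t\,dt}{a\rho(t)z(t)}>0 .$$
Then $z-sz'=mj$, since both sides tend to zero at $0$ and have the same derivative. Hence, at $s=1$,
$$\rho=\rho_0,\qquad z'=N,\qquad \eta=\eta_0,\qquad j/z=b.\tag{17}$$
When $m=0$, the last identity follows by direct integration. As $s\to0$ we have $z\sim s$, $\rho\sim L$ and $z'=1-(2m+o(1))/L$. Integrating,
$$z^2=s^2\Big(1-\frac{4am+o(1)}{(a+1)L}\Big),\qquad zj\sim\frac{2s^2}{(a+1)L}.\tag{18}$$

### The monotone quotient

Consider the linear operator
$$\mathcal LF=F''-(2a+1)\eta\,(F'-a\eta F).$$
By (10) and (12),
$$\mathcal LW\ge-a+aE,\qquad\text{where}\quad E=G+(2a+1)S_{\eta(s)}\ge0 .$$
We have $\mathcal L(zF)=zF''-z'F'/a+z''F$. Using (16), and the fact that $j'$ is a constant multiple of $sz^{1/a-1}$, we find
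$$\mathcal L(a^2z^2)=-a,\qquad \mathcal L(zj)=\frac{j'}s(z-sz')+z''j=0 .$$

Put
$$D=W-a^2z^2,\qquad J=zj,\qquad q=\frac DJ .$$
Thus $\mathcal LD\ge aE$ and $\mathcal LJ=0$. The weighted Wronskian
$$\Psi=z^{-2-1/a}(JD'-J'D)=z^{-2-1/a}J^2q'$$
therefore satisfies, as measures on $(0,1]$,
$$\Psi'=z^{-2-1/a}J\,\mathcal LD\ \ge\ a\,z^{-2-1/a}JE\ \ge\ 0.\tag{19}$$

We claim that $\Psi\ge0$. If not, then by (19) $\Psi$ is bounded above by a negative constant near $0$. By (18), $J$ is comparable to $s^{2+1/a}$ there. Hence $q'\le-cs^{-2-1/a}$ for some $c>0$. Integrating gives $D\ge c's$ for small $s$, with $c'>0$. But $D=o(s^2)$ by (13) and (18). This proves the claim.

So $q$ is nondecreasing. Proposition 8 and (18) bound its limit at $0$, and we obtain
$$q'(1)\ge0,\qquad q(1)\ge\lim_{s\to0}q(s)\ge-2a^3(\mathfrak m-m).\tag{20}$$

These are the two inequalities of the theorem. Indeed, (17) gives $D=-a^2z^2\mathcal E/(2\pi)$ and $J=bz^2$ at $s=1$. Thus
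$$q(1)=-\frac{a^2\mathcal E}{2\pi b},$$
and the second part of (20) is (B). Also, at $s=1$,
$$j^2q'=j\Big(\frac Dz\Big)'-j'\frac Dz=-ab\,(azz'-U+\eta_0W)+\frac{a\mathcal E}{\pi\rho_0}.$$
So the first part of (20) says that
$$\mathcal E\ge\pi b\rho_0\,(azz'-U+\eta_0W).\tag{21}$$
At $s=1$ we have $azz'=N^2/\eta_0$. By (10), the last factor in (21) equals $(N^2-Q+S_{\eta_0})/\eta_0$. This is (A).

### Equality

Equality in (A) means $\Psi(1)=0$. Equality in (B) forces $q$ to be constant. In either case $\Psi=0$ on $(0,1)$, so $E=0$ almost everywhere by (19). By the coarea formula and continuity,
$$\nabla^\top w=0,\qquad\mathring h=0,\qquad H=2\eta(v)w,\qquad R=0\qquad\text{on }\{w>0\}\setminus\Sigma .$$

Since $y'/y=(a+1)\eta$, these identities and (3) show that $w/y(v)$ is locally constant where it is positive. This function is continuous on the connected set $M\setminus\Sigma$, and it tends to $1$ at infinity by (13). Hence $w=y(v)$ everywhere. In particular, every $s\in(0,1)$ is regular, so $E\equiv0$ and $H_P=0$.

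The field $\nabla v/w^2$ is tangent to $P$. Its flow identifies $M\setminus\Sigma$ with $(0,1)\times\Sigma_{1/2}$, and $g=y^{-2}ds^2+g_s$, where
$$\partial_sg_s=-\frac{2h}w=-2\eta\,g_s=\frac{2\rho'}\rho\,g_s .$$
Thus $g=y^{-2}ds^2+\rho^2\gamma$ for a fixed metric $\gamma$.

Comparison with the scalar-flat metric $g_m$ in (16) gives $R=2(K_\gamma-1)/\rho^2$, so $K_\gamma=1$. The condition $H_P=0$ says that $\gamma$ has geodesic boundary. By Lemma 4 and Gauss–Bonnet, $\Sigma_{1/2}$ is a disk. Its double is a unit round sphere, so $(\Sigma_{1/2},\gamma)$ is a unit hemisphere. Passing to metric completions, $(M,g)$ is the stated Schwarzschild exterior.

Conversely, on that exterior $v=s$ by uniqueness of the potential. Then $W=\rho^2y^2=a^2z^2$, so $q\equiv0$. Also $\mathfrak m=m$. Equality therefore holds in both (A) and (B). ∎

### The endpoint and the mass–capacity inequality

The proof applies unchanged to $k=1$, provided we write $\mathcal E=2\pi\big(1-W/(a^2z^2)\big)\big|_{s=1}$ and keep (A) in the form (21). It gives
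$$-2\int_\Sigma H|\nabla u|\ \le\ 2\pi-2^{4a}I_a(1)^2\int_\Sigma|\nabla u|^2\ \le\ 4\pi a\Big(\frac{\mathfrak m}{m}-1\Big).$$
The coefficient $2$ on the left agrees with [XYZ26, Corollary 6.2]; it is printed as $4$ in Theorem 1.3 there.

Finally, choose $k\in(-1,1]$ with $8\pi N^2=\int_\Sigma H^2$. The lower bound for $\mathcal E$ is then nonnegative, and $b>0$ by (17). The upper bound yields the sharp mass–$p$-capacity inequality
$$\mathfrak m\ge\operatorname{sgn}(k)\,\big(I_a(k)\,\mathfrak c\big)^{1/a}.$$
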